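\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\na}{\nabla}
\newcommand{\hR}{{\mathbb R}^n_+}
\newcommand{\Rn}{{\mathbb R}^{n-1}}
\newcommand{\gT}{g^{\mathcal T}}
\newcommand{\gN}{g^{\mathcal N}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of unbounded normal derivatives]{A short proof of the boundary singularity of Stokes flows in a half space away from a localized force}
\author{Claude}
\date{Autonomous unpublished manuscript}

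\begin{abstract}
Chang and Kang showed that a localized, divergence free force can drive a finite energy Stokes flow in a half space, with no-slip boundary condition, whose normal derivative is singular near the boundary away from the force. We give a short and self-contained proof of their theorem. One component of the velocity is an integral of a bounded continuous function against a non-negative one-dimensional kernel, and the singularity follows from this and H\"older's inequality. No estimate of the Green tensor and no maximal regularity is needed. The proof also gives the endpoint exponent, which is optimal, and applies at almost every boundary point outside the unit ball.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Stokes system in the half space $\hR$, $n\ge3$, for a fluid that starts from rest, sticks to the boundary and is driven by a localized force:
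\begin{equation}\label{stokes}
\left\{\begin{array}{l}\vspace{2mm}
w_t-\De w+\na\Pi=f,\quad \dv w=0\qquad\mbox{in }\hR\times(0,1),\\
w|_{x_n=0}=0,\qquad w|_{t=0}=0.
\end{array}\right.
\end{equation}
The question is whether $w$ is regular near a part of the boundary that the support of $f$ does not reach. For the heat equation the answer is yes, however rough $f$ may be. For \eqref{stokes} it is no, because the pressure carries a temporal singularity of the data to distant parts of the boundary.

The first example of this effect is due to Kang \cite{Kang}, who produced it by a localized flux through the boundary. Examples driven by boundary data were developed further in \cite{CK20,CK21,KM23}, and Kang, Lai, Lai and Tsai \cite{KLLT} obtained such flows with finite global energy for the Navier-Stokes equations. Seregin and \v{S}ver\'ak \cite{SS} found a bounded shear flow with unbounded gradient that vanishes on the whole boundary, but its energy is infinite. Chang and Kang \cite{CK} achieved finite energy and the no-slip condition together. Our purpose is to give a simpler proof of their main theorem, \cite[Theorem 1.3]{CK}.

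We begin with their force. We write $x=(x',x_n)$, $D_i=\partial/\partial x_i$, and $B_1'$ for the open unit ball of $\Rn$.

\begin{assumption}\label{force}
Let $n\ge3$, $a>0$ and $0<\al,\be<1$. Let $g(x)=\gT(x')\gN(x_n)$, where $\gT\in C_c^\infty(B_1')$ and $\gN\in C^\infty(0,\infty)$ are non-negative, $\gT\not\equiv0$, and
\[
\gN(x_n)=x_n^{1-\be}\quad\mbox{for }0<x_n\le1,\qquad \gN(x_n)=0\quad\mbox{for }x_n\ge2.
\]
The force is $f(x,t)=h(t)F(x)$, where
\[
F=a\,(D_ng\,{\bf e}_2-D_2g\,{\bf e}_n),\qquad h(t)=(t-\tfrac12)^{-\al}\chi_{(\frac12,\infty)}(t).
\]
\end{assumption}

Let $\Ga$ be the heat kernel of $\mathbb R^n$, let $N(x)=-\frac{1}{n(n-2)\omega_n}|x|^{2-n}$ with $\omega_n$ the volume of the unit ball, and let $y^*=(y',-y_n)$. As in \cite{CK}, the velocity is defined by Solonnikov's formula \cite{So},
\begin{equation}\label{def-w}
w(x,t)=\int_0^t\int_{\hR}K(x,y,t-s)f(y,s)\,dy\,ds,
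\end{equation}
where
\begin{equation}\label{def-K}
\begin{split}
K_{ij}(x,y,t)&=\de_{ij}\big(\Ga(x-y,t)-\Ga(x-y^*,t)\big)\\
&\quad+4(1-\de_{jn})D_{x_j}\int_0^{x_n}\!\!\int_{\Rn}\Ga(x-y^*-z,t)D_iN(z)\,dz'dz_n.
\end{split}
\end{equation}
(In \cite[(1.9)]{CK} the factor $4$ is printed as $-4$. That sign belongs with the kernel $-N$; see \cite[Section 1.1]{KLLT-G}. It has no effect on $|w_1|$.) We use \eqref{def-w} only as a definition, and we check below that it solves \eqref{stokes}.

\begin{defin}\label{weak}
We call $w\in L^\infty(0,1;L^2(\hR))\cap L^2(0,1;H^1_0(\hR))$ a weak solution of \eqref{stokes} if
\begin{equation}\label{weakform}
\int_0^1\!\!\int_{\hR}\big(\na w:\na\Phi-w\cdot\Phi_t\big)\,dx\,dt=\int_0^1\!\!\int_{\hR}f\cdot\Phi\,dx\,dt
\end{equation}
for all divergence free $\Phi\in C^2_c(\hR\times[0,1))$, if $\int_{\hR}w(x,t)\cdot\na\Psi\,dx=0$ for all $\Psi\in C^1_c(\overline{\hR})$ and $0<t<1$, and if $w(t)\rightharpoonup0$ in $L^2(\hR)$ as $t\to0$.
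\end{defin}

We can now state the result.

\begin{theo}\label{main}
Let $f$ be as in Assumption \ref{force} and let $w$ be defined by \eqref{def-w}.
\begin{itemize}
\item[(i)] If $0<\be<\frac12$, then $w$ is a weak solution of \eqref{stokes}, and for all $q_1\in[1,\frac1\al)$ and $p_1\in[1,\frac1\be)$,
\begin{equation}\label{energy}
\|w\|_{L^\infty_tL^2_x}+\|\na w\|_{L^2_tL^2_x}\le2\|f\|_{L^1_tL^2_x}\le c\|f\|_{L^{q_1}_tL^{p_1}_x}.
\end{equation}
The norms are taken over $\hR\times(0,1)$. The constant $c$ depends only on $g$ and $p_1$, and only on $n$ if $p_1\ge2$.
\item[(ii)] If $1\le q<\infty$ and $2+\frac3q\le2\al+\be$, then
\begin{equation}\label{blowup}
\|D_nw_1\|_{L^l(D\times(0,1)\times(0,1))}=\infty
\end{equation}
for every $l\in[q,\infty]$ and every set $D\subset\{x'\in\Rn:|x'|>1\}$ of positive measure.
\end{itemize}
\end{theo}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.3]{CK}. There, part (ii) is stated for the full vector $D_nw$, under the conditions $q>6$ and $2+\frac3q<2\al+\be$, and for $D$ inside certain truncated cones $A_i\cup B_i$, all of which lie in $\{|x'|>2\}$. The conditions $\gT\not\equiv0$ and $|D|>0$ are implicit in \cite{CK}. The range of exponents in (ii) cannot be enlarged; see Remark \ref{sharp}. The further results of \cite{CK}, on the pressure, on H\"older continuity and on the Navier-Stokes equations, are not treated here.
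\end{rem}

The proof in \cite{CK} differentiates the Green tensor and isolates the most singular term of $D_nw$. It expands that term by a lemma on convolutions of the Gaussian and Newtonian kernels, bounds the other terms by Solonnikov's pointwise estimates, and determines the sign of the leading coefficient cone by cone. Part (i) is deduced from mixed norm estimates for the Stokes system.

We avoid these steps as follows. First, we let the tangential integrals act on the smooth function $\gT$ before estimating anything. This gives the exact formula \eqref{VW}, in which the roughness in $x_n$ is confined to a non-negative kernel $m$, so there are no error terms to control. Second, we estimate only the component $w_1$, on which the force does not act, and we estimate its size rather than its derivative. H\"older's inequality then does the rest. Third, real analyticity replaces the study of cones. The same formula gives (i) through the energy identity.

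Several ingredients come from earlier work. The splitting into a heat part and a correction, and the function $\phi$ of Lemma \ref{lem-psi} with its sign on $A_1$, are from \cite[Section 3]{CK}. A lower bound for the velocity at height $x_n\approx\sqrt{t-1/2}$ over $A_i$ also appears in \cite[Section 5.3]{CK}, where it is derived from the kernel expansion and used to show that a H\"older exponent is optimal. Writing half space Stokes flows by means of heat and Poisson operators is the idea of Ukai's formula \cite{Ukai}. For flows driven by boundary data, tangential operators are moved onto the data in \cite{CK26,KM26}. No result of these papers is used in our proofs.

The note is organized as follows. Section \ref{sec-pre} introduces two auxiliary functions. In Section \ref{sec-force} we express $w$ through them and state two propositions, which are proved in Section \ref{sec-props}. Theorem \ref{main} is proved in Section \ref{sec-thm}.

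\section{Preliminaries}\label{sec-pre}

We factor the heat kernel as $\Ga(x,t)=\Ga'(x',t)\Ga_1(x_n,t)$ and write $\De'$ for the Laplacian in $x'$. From now on, positive constants $c$ may depend on the data in Assumption \ref{force}. We extend $\gN$ by zero to $\mathbb R$, so that it is absolutely continuous with compact support. The heat flows of the two factors of $ag$ are
\[
G(\cdot,t)=a\,\Ga'(\cdot,t)*\gT,\qquad \te(\cdot,t)=\Ga_1(\cdot,t)*\gN,
\]
with $G(\cdot,0)=a\gT$. The two auxiliary functions are
\begin{align}
m(z,t)&=\te_z(-z,t)=\int_0^2\Ga_1(z+y,t)(\gN)'(y)\,dy,\label{def-m}\\
\psi(x,t)&=4\int_{\Rn}N(x'-y',x_n)D_2G(y',t)\,dy'.\label{def-psi}
\end{align}
For $t>0$, $m(\cdot,t)$ is a Schwartz function and $m_t=m_{zz}$.

\begin{lemm}\label{lem-m}
For $z\ge0$ and $t>0$,
\begin{equation}\label{m-up}
0\le m(z,t)\le c\,t^{-\frac\be2}e^{-\frac{z^2}{8t}}.
\end{equation}
If $0\le z\le\sqrt t\le1$, then $m(z,t)\ge c\,t^{-\frac\be2}$.
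\end{lemm}

\begin{proof}
Since $\gN(0)=\gN(2)=0$, integration by parts gives
\[
m(z,t)=\int_0^2\frac{z+y}{2t}\,\Ga_1(z+y,t)\,\gN(y)\,dy.
\]
The integrand is non-negative and at most $c\,t^{-1}e^{-(z^2+y^2)/8t}y^{1-\be}$, which proves \eqref{m-up}. If $z\le\sqrt t\le1$, the integrand is at least $c\,t^{-3/2}y^{2-\be}$ for $0<y<\sqrt t$, which proves the lower bound.
\end{proof}

\begin{lemm}\label{lem-psi}
\begin{itemize}
\item[(i)] The function $\psi$ is smooth on $\overline{\hR}\times[0,\infty)$. It and each of its derivatives are bounded in $L^2(\hR)\cap L^\infty(\hR)$, uniformly in $t\ge0$. Moreover,
\begin{equation}\label{psi-eq}
\De\psi=0,\qquad \psi_t=\De'\psi,\qquad D_n\psi|_{x_n=0}=2D_2G.
\end{equation}
\item[(ii)] The function $\phi(x')=D_1\psi(x',0,0)$ is non-zero for almost every $x'$ with $|x'|>1$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) The Fourier transform of $N$ in $x'$ is $-e^{-|\xi|x_n}/(2|\xi|)$. Hence
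\[
\widehat\psi(\xi,x_n,t)=-2ia\,\frac{\xi_2}{|\xi|}\,e^{-|\xi|x_n-|\xi|^2t}\,\widehat{\gT}(\xi),
\]
and \eqref{psi-eq} follows. A derivative of $\psi$ has Fourier transform bounded by $c|\xi|^ke^{-|\xi|x_n}|\widehat{\gT}|$ for some $k\ge0$. As $\widehat{\gT}$ is a Schwartz function, this gives the smoothness and the $L^\infty$ bounds. By Plancherel's theorem the squared $L^2(\hR)$ norm is at most $c\int|\xi|^{2k-1}|\widehat{\gT}|^2d\xi$, which is finite because $n-1\ge2$.

(ii) For $|x'|>1$ we may put both derivatives on $N$ in \eqref{def-psi}, and we find
\[
\phi(x')=-\frac{4a}{\omega_n}\int_{B_1'}\frac{(x_1-y_1)(x_2-y_2)}{|x'-y'|^{n+2}}\,\gT(y')\,dy'.
\]
Thus $\phi$ is real analytic on the connected open set $\{|x'|>1\}$, and it is negative where $x_1,x_2>1$. The zero set of a real analytic function on a connected open set has measure zero unless the function vanishes identically (see, e.g., \cite{Mi}).
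\end{proof}

\section{The Stokes flow generated by the force}\label{sec-force}

Since $f=hF$, formula \eqref{def-w} reads
\begin{equation}\label{duhamel}
w(x,t)=\int_0^th(s)\,u(x,t-s)\,ds,\qquad u(x,t):=\int_{\hR}K(x,y,t)F(y)\,dy.
\end{equation}
Write $u=V+W$ according to the two lines of \eqref{def-K}. Then $V$ is the heat flow of the odd extension of $F$. In $W$ only the index $j=2$ contributes. There the integral in $y_n$ gives $m(x_n-z_n,t)$, the integral in $y'$ gives $D_2G(x'-z',t)$, and the integral in $z'$ then gives $D_i\psi(x',z_n,t)$. Fubini's theorem applies because $\na N$ is locally integrable and $F$ is integrable with compact support. We obtain
\begin{equation}\label{VW}
\begin{split}
V&=G\,\big[\te_z(x_n,t)-\te_z(-x_n,t)\big]{\bf e}_2-D_2G\,\big[\te(x_n,t)-\te(-x_n,t)\big]{\bf e}_n,\\
W&=\int_0^{x_n}m(x_n-r,t)\,(\na\psi)(x',r,t)\,dr=\int_0^{x_n}m(r,t)\,(\na\psi)(x',x_n-r,t)\,dr.
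\end{split}
\end{equation}
In particular $V_1=0$. Differentiating the last expression gives
\begin{equation}\label{DnW}
D_nW=m(x_n,t)(\na\psi)(x',0,t)+\int_0^{x_n}m(r,t)\,(D_n\na\psi)(x',x_n-r,t)\,dr.
\end{equation}

The first proposition says that $u$ is the Stokes flow with initial value $F$.

\begin{prop}\label{prop-energy}
Let $0<\be<\frac12$. Then $u$ is smooth on $\overline{\hR}\times(0,\infty)$ and, for a smooth function $p$,
\begin{equation}\label{u-eq}
u_t-\De u+\na p=0,\qquad \dv u=0,\qquad u|_{x_n=0}=0.
\end{equation}
Furthermore, $u(t)\to F$ in $L^2(\hR)$ as $t\to0$, and
\begin{equation}\label{u-energy}
\|u(t)\|_{L^2}^2+2\int_0^t\|\na u(s)\|_{L^2}^2\,ds=\|F\|_{L^2}^2,\qquad t>0.
\end{equation}
\end{prop}

The second gives the size of $w_1$ at the edge of the boundary layer.

\begin{prop}\label{prop-lower}
For $0<\tau<\frac12$ and $x'\in\Rn$, the function $w_1(x',\cdot,\frac12+\tau)$ is $C^1$ on $[0,\infty)$ and vanishes at $x_n=0$. If $\phi(x')\ne0$, there is $\de=\de(x')\in(0,\frac12)$ such that
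\begin{equation}\label{lower}
\big|w_1(x',\sqrt\tau,\tfrac12+\tau)\big|\ge c\,|\phi(x')|\,\tau^{\frac{3-\be}2-\al},\qquad 0<\tau<\de.
\end{equation}
\end{prop}

\section{Proofs of Propositions}\label{sec-props}

\subsection{Proof of Proposition \ref{prop-energy}}

Smoothness and the boundary condition are clear from \eqref{VW}. By \eqref{VW}, \eqref{DnW} and \eqref{psi-eq},
\[
\dv V=-2m(x_n,t)D_2G,\qquad \dv W=m(x_n,t)D_n\psi(x',0,t)=2m(x_n,t)D_2G,
\]
so $\dv u=0$. The field $V$ solves the heat equation. We differentiate the first expression for $W$ in \eqref{VW}, using $\psi_t=\De'\psi$:
\begin{align*}
W_t-\De'W&=\int_0^{x_n}m_t(x_n-r,t)(\na\psi)(x',r,t)\,dr,\\
D_n^2W&=\int_0^{x_n}m_{zz}(x_n-r,t)(\na\psi)(x',r,t)\,dr+m_z(0,t)\na\psi+m(0,t)D_n\na\psi.
\end{align*}
Since $m_t=m_{zz}$, we get \eqref{u-eq} with $p=m_z(0,t)\psi+m(0,t)D_n\psi$.

The integrals above are convolutions in $x_n$. By Young's inequality and Lemma \ref{lem-psi}, the functions $u$, $u_t$, $\na u$, $\na^2u$, $p$ and $\na p$ are therefore bounded in $L^2(\hR)$, locally uniformly in $t>0$. We may thus multiply \eqref{u-eq} by $u$ and integrate by parts, which gives $\frac d{dt}\|u\|_{L^2}^2=-2\|\na u\|_{L^2}^2$. As $\be<\frac12$, we have $F\in L^2(\hR)$, and so $V(t)\to F$ in $L^2$ as $t\to0$. By Young's inequality and \eqref{m-up},
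\[
\|W(t)\|_{L^2}\le\|m(\cdot,t)\|_{L^1(0,\infty)}\|\na\psi(t)\|_{L^2}\le c\,t^{\frac{1-\be}2}\to0.
\]
Hence $u(t)\to F$, and \eqref{u-energy} follows. \qed

\subsection{Proof of Proposition \ref{prop-lower}}

Since $V_1=0$, \eqref{duhamel} and \eqref{VW} give
\begin{equation}\label{w1}
w_1(x,\tfrac12+\tau)=\int_0^\tau(\tau-s)^{-\al}\int_0^{x_n}m(r,s)\,(D_1\psi)(x',x_n-r,s)\,dr\,ds.
\end{equation}
This vanishes at $x_n=0$. By \eqref{DnW} and \eqref{m-up}, $|D_nW(x,s)|\le c\,s^{-\be/2}$ for $s\le1$, so \eqref{w1} is $C^1$ in $x_n$ by dominated convergence.

Let $\phi(x')\ne0$. By continuity there is $\de\in(0,\frac12)$ such that $D_1\psi(x',r,s)/\phi(x')\ge\frac12$ for $0\le r\le\sqrt\de$ and $0\le s\le\de$. Take $\tau<\de$ and $x_n=\sqrt\tau$ in \eqref{w1}. Because $m\ge0$, the integrand has one sign, and we may discard the part where $r>\sqrt s$. Lemma \ref{lem-m} then gives
\[
\frac{w_1(x',\sqrt\tau,\frac12+\tau)}{\phi(x')}\ge\frac{\tau^{-\al}}2\int_0^\tau\!\!\int_0^{\sqrt s}m(r,s)\,dr\,ds\ge c\,\tau^{-\al}\int_0^\tau s^{\frac{1-\be}2}ds,
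\]
which is \eqref{lower}. \qed

\section{Proof of Theorem \ref{main}}\label{sec-thm}

\subsection{Proof of (i)}

By \eqref{u-energy}, both $\|u\|_{L^\infty_tL^2_x}$ and $\|\na u\|_{L^2_tL^2_x}$ are at most $\|F\|_{L^2}$. Minkowski's inequality in \eqref{duhamel} shows that $w\in L^2(0,1;H^1_0(\hR))$ and
\[
\|w\|_{L^\infty_tL^2_x}+\|\na w\|_{L^2_tL^2_x}\le2\|h\|_{L^1(0,1)}\|F\|_{L^2}=2\|f\|_{L^1_tL^2_x}.
\]
We have $\|h\|_{L^1(0,1)}\le\|h\|_{L^{q_1}(0,1)}$, and the ratio $\|F\|_{L^2}/\|F\|_{L^{p_1}}$ is finite and depends only on $g$ and $p_1$. For $p_1\ge2$ it is bounded in terms of $n$, by H\"older's inequality on $B_1'\times(0,2)$. This proves \eqref{energy}.

Let $\Phi$ be as in Definition \ref{weak} and let $0<s<1$. Proposition \ref{prop-energy} gives
\[
\int_s^1\!\!\int_{\hR}\big(\na u(t-s):\na\Phi(t)-u(t-s)\cdot\Phi_t(t)\big)\,dx\,dt=\int_{\hR}F\cdot\Phi(s)\,dx.
\]
Multiplying by $h(s)$ and integrating in $s$, we obtain \eqref{weakform}. The identity $\int w(t)\cdot\na\Psi\,dx=0$ is inherited from $u$, and $w(t)=0$ for $t\le\frac12$. Hence $w$ is a weak solution. \qed

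\subsection{Proof of (ii)}

Let $q\le l<\infty$, so that $l(2\al+\be-2)\ge3$, and let $\phi(x')\ne0$. For $0<\tau<\de(x')$, H\"older's inequality and Proposition \ref{prop-lower} give
\begin{align*}
\int_0^{\sqrt\tau}|D_nw_1(x',x_n,\tfrac12+\tau)|^l\,dx_n&\ge\tau^{\frac{1-l}2}\,|w_1(x',\sqrt\tau,\tfrac12+\tau)|^l\\
&\ge c^l|\phi(x')|^l\,\tau^{\frac12-\frac l2(2\al+\be-2)}\ge c^l|\phi(x')|^l\,\tau^{-1}.
\end{align*}
Therefore $\int_0^1\int_0^1|D_nw_1(x',x_n,t)|^l\,dx_n\,dt=\infty$. By Lemma \ref{lem-psi} (ii) this holds for almost every $x'\in D$, and \eqref{blowup} follows from Tonelli's theorem. The case $l=\infty$ follows from the case $l=q$, applied to a subset of $D$ of finite positive measure. \qed

\begin{rem}\label{sharp}
The same formulas show that (ii) is optimal. On $\{|x'|>1\}$ the functions $V$ and $D_nV$ are bounded, since this set is at a positive distance from the support of $F$. By \eqref{VW} and \eqref{m-up}, $W$ is bounded for $t\le1$, so $w$ itself is bounded there. By \eqref{DnW} and \eqref{m-up},
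\[
|D_nw(x,\tfrac12+\tau)|\le c\,\tau^{1-\al-\frac\be2}e^{-\frac{x_n^2}{8\tau}}+c,\qquad |x'|>1,\quad 0<\tau<\tfrac12.
\]
Hence $D_nw\in L^l(D\times(0,1)\times(0,1))$ for every bounded $D\subset\{|x'|>1\}$ and every $l\in[1,\infty)$ with $2\al+\be<2+\frac3l$.
\end{rem}

\end{document}
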